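# The Delecroix–Zorich wind-tree theorem via cross-ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix and Zorich proved that a generic periodic wind-tree billiard, with a symmetric obstacle having $4m$ convex corners, has diffusion rate $(2m)!!/(2m+1)!!$. We give an elementary proof. The Lyapunov exponent comes from applying the mean value property to three functions of a flat sphere. The proof uses no Eskin–Kontsevich–Zorich formula, no known volumes or Siegel–Veech constants, and no measure rigidity.

## 1. Introduction

Fix $m\ge1$. Take a simple polygon with horizontal and vertical sides, symmetric in both coordinate axes, with $4m$ convex corners. Suppose it lies in $(-h_1,h_1)\times(-h_2,h_2)$. Removing its translates by $2h_1\mathbb Z\times2h_2\mathbb Z$ from the plane gives a *wind-tree table*. These tables form a family $\mathcal B(m)$ with $2m+2$ length parameters. Put

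$$\delta_m=\frac{(2m)!!}{(2m+1)!!}=\frac{4^m\,m!^2}{(2m+1)!}=\frac{\sqrt\pi}{2\sqrt m}\bigl(1+O(1/m)\bigr),$$

where the last equality follows from Stirling's formula.

**Theorem** (Delecroix–Zorich [DZ, Theorems 1 and 2]).

**(A)** *The locus $\mathcal Q^{hyp}(1^{2m},-1^{2m})$ of double covers of surfaces in $\mathcal Q(1^m,-1^{m+4})$ branched at four poles is connected and $\mathrm{PGL}_2(\mathbb R)$-invariant. The measure induced on it by the Masur–Veech measure is $\mathrm{PSL}_2(\mathbb R)$-invariant and ergodic for the Teichmüller flow. The Lyapunov exponent of its Hodge bundle is $\lambda_1^+=\delta_m$.*

**(B)** *For almost every table in $\mathcal B(m)$ and almost every direction, every trajectory $\gamma$ in that direction which avoids the corners satisfies*

$$\lim_{T\to\infty}\frac{\log\operatorname{diam}\gamma[0,T]}{\log T}=\delta_m .$$

### Previous work

Delecroix, Hubert and Lelièvre [DHL] proved the case $m=1$, for all tables.

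The proof of (A) in [DZ] starts from the Eskin–Kontsevich–Zorich formula [EKZ], which rests on asymptotics of determinants of Laplacians. It then inserts the Siegel–Veech constants of Athreya–Eskin–Zorich [AEZ], which rest on a classification of configurations and on the volumes of the genus zero strata. The proof of (B) uses the deviation theorem of [DHL] and the theorem of Chaika–Eskin [CE], hence the rigidity theorems of Eskin, Mirzakhani and Mohammadi.

Later work treats volumes, Siegel–Veech constants and sums of exponents by intersection theory on compactified strata [CMS, Ng, CGM]. Fougeron [Fg] and Barazer [Ba] extend the dynamical part, again using rigidity. I know of no earlier proof of the theorem that avoids this machinery.

### What is new

The theorem is that of [DZ]; the proof is new, and uses none of the results just listed. Part (A) has three steps.

1. A cylinder cuts a flat sphere into two independent caps. So cylinders of each type have a weight $W_kW_{m-k}$, with unknown numbers $W_k$ (§3).
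2. By Koebe's theorem, long cylinders determine cross-ratios up to an integrable error (§4). The mean value property then gives a relation among the weights. It also shows that, for the four branch points $a,b,c,d$, **the exponent is the probability that a cylinder separating $a$ from $b,c$ has $d$ on the side of $a$** (§5).
3. The relation is the first-passage identity of the simple random walk. It forces $W_k=(2k)!$ up to irrelevant factors (§6).

Part (B) follows from a direct renormalization argument and Fubini's theorem (§7).

Several ideas are borrowed. Averaging over circles in Teichmüller discs is due to Kontsevich and Forni [KZ, Fo]. That only cylinders contribute is the principle behind [EKZ]. Cutting out a cylinder to factor the measure goes back to [EMZ, Vo], and using a genus zero identity as a recursion goes back to [AEZ]. Our relation is a form of Keel's relation [Ke]. Section 7 follows the renormalization principle of [Zo, Fo, DHL] and the transversality observation of [AEZ, DZ].

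## 2. Background

Let $\mathcal Q$ be the stratum $\mathcal Q(1^m,-1^{m+4})$ with the singular set $\Sigma$ labelled, and let $\mathcal Q_1$ be its area one locus. The space $\mathcal Q$ is a $\mathbb C^*$-bundle over $\mathcal M_{0,2m+4}$, so it is connected. Write $g_t=\operatorname{diag}(e^t,e^{-t})$, and $R_\theta$ for the rotation by $\theta$.

Besides the theorems of Koebe, Birkhoff and Oseledets, we use four classical facts.

**(F1) Period coordinates** [Ve, BCGGM]. Join the points of $\Sigma$ by a simple chain of arcs. The integrals $e_1,\dots,e_{2m+2}$ of $\sqrt q$ along all arcs but the last are local holomorphic coordinates. Their Lebesgue measure does not depend on the chain, since these arcs lift to an integral homology basis of the orientation cover. The same holds in $\mathcal Q(1^k,-1^{k+2},-2)$, using all $2k+1$ arcs of a chain through the zeros and simple poles.

**(F2) Masur–Veech** [Ma, Ve]. The measure $e^{-\mathrm{area}}\,d\mathrm{Leb}$ is finite. Its projection to $\mathcal Q_1$, normalized to a probability measure $\nu$, is $\mathrm{SL}_2(\mathbb R)$-invariant and $g_t$-ergodic. (The Hopf argument applies with or without labels, since $\mathcal Q$ is connected.)

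**(F3) Short saddle connections** [MS, §10]. If $\ell$ is the length of the shortest saddle connection, then $\nu(\ell<\varepsilon)=O(\varepsilon^2)$. We need only that $L=\log(2+1/\ell)$ is integrable.

**(F4) Minimality** [Ka]. Almost every $q$ has no vertical saddle connection. On a compact flat surface with singular points and no vertical saddle connection, for each $\eta>0$ all sufficiently long vertical segments are $\eta$-dense.

Fix four of the poles, and let $E=E(q)$ be the torus that doubly covers the sphere with these branch points. The locus in (A) is the image of $\mathcal Q$ under $q\mapsto E(q)$, and its measure is the image of $\nu$. This construction is continuous and commutes with linear maps. So all of (A) except the value of $\lambda=\lambda_1^+$ follows from (F2).

For $\alpha\in H_1(E,\mathbb Z)$, let $\|\alpha\|_q$ be its length in the smooth flat metric of area one conformal to $E$. This is the Hodge norm of the dual class. Its square is an extremal length, so $g_t$ changes $\log\|\alpha\|$ by at most $|t|$. By Oseledets' theorem, for almost every $q$ each nonzero class has exponent $\pm\lambda$. Nonzero integer classes have norm bounded below over a compact set, and almost every orbit is recurrent. Hence, for almost every $q$,

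$$\log\|\alpha\|_{g_tq}=\lambda t+o(t)\qquad\text{for all }\alpha\in H_1(E,\mathbb Z)\setminus\{0\}.\tag{1}$$

## 3. A cylinder has two independent sides

Cylinders are always maximal. The *modulus* $y_C$ of a cylinder $C$ is its height divided by its circumference. The partition of $\Sigma$ into the two sides of $C$ is its *type*. By Gauss–Bonnet, one side has $k$ zeros and $k+2$ poles, and the other has $n$ zeros and $n+2$ poles, where $k+n=m$. From now on a type means any partition of this form.

Call $C$ *long* if $y_C>1$. If two cylinders cross, the circumference of each is at least the height of the other. So long cylinders are disjoint. There are fewer than $|\Sigma|$ of them, since each component of their complement contains a singular point.

**Lemma 1.** *There are numbers $W_0,W_1,\ldots>0$, independent of $m$, and $N_m>0$, such that for every type $S$ and every measurable $\psi\ge0$,*

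$$\int\sum_{C\text{ of type }S}\psi(y_C)\,d\nu=N_m\,W_kW_n\int_0^\infty\psi(y)\,\frac{dy}{y^2}.$$

*Proof.* Removing the open cylinder $C$ leaves two *caps*. We record a cap by attaching a half-infinite cylinder in place of $C$. The first cap is then a point of $\mathcal Q(1^k,-1^{k+2},-2)$. Its area means the area outside the infinite cylinder, and may be zero.

Let $\pm v$ be the period of the core curve of $C$. Let $u=(s+iy)v$ be the period of a segment crossing $C$ between singular points, so that $y=y_C$ and $s\in\mathbb R/\mathbb Z$ is the twist. Conversely, any two caps with the same $\pm v$ can be joined by a cylinder of any twist and modulus. Labelled caps have no automorphisms, so this produces each pair $(q,C)$ exactly once.

In (F1), take a chain that visits the singular points on one side of $C$, crosses $C$, and then visits the others. Shrinking the core curve onto the first part of the chain gives

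$$v=2(\pm e_1\pm e_3\pm\dots\pm e_{2k+1}).$$

So first caps with given $v$ have coordinates $e_1,\dots,e_{2k}$. Likewise, second caps with given $v$ have coordinates $e_{2k+3},\dots,e_{2m+2}$. The remaining period $e_{2k+2}$ is $\pm u$ plus a linear combination of periods of the caps. Therefore, up to an absolute constant,

$$d\mathrm{Leb}=d(\text{first cap})\;d(\text{second cap})\;d^2v\;|v|^2\,ds\,dy .$$

Let $W_k>0$ be the integral of $e^{-\mathrm{area}}$ over the caps with $k$ zeros and period $v$. It does not depend on $v$, because $\mathrm{SL}_2(\mathbb R)$ preserves area and Lebesgue measure and is transitive on nonzero vectors.

The area of $q$ is the sum of the areas of the caps and $y|v|^2$. Since $\int_{\mathbb C}|v|^2e^{-y|v|^2}d^2v=\pi/y^2$, Tonelli's theorem gives the formula. Taking $\psi=\mathbf 1_{(1,\infty)}$ shows that the $W_k$ are finite. ∎

## 4. Long cylinders determine cross-ratios

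In §§4–5, implied constants depend only on $m$. For $q\in\mathcal Q_1$ put

$$Y_S(q)=2\pi\sum_{C\text{ of type }S}(y_C-1)_+ .$$

Every circumference is at least $\ell$, so $Y_S=O(\ell^{-2})$.

Write $Y(ac|bd)$ for the sum of $Y_S$ over the types with $a,c$ on one side and $b,d$ on the other. Define $Y(a|bc)$ similarly. Write $B(ac|bd)$ and $B(a|bc)$ for the corresponding sums of the weights $W_kW_n$.

For distinct $a,b,c,d\in\Sigma$, let $z$ be the coordinate on the sphere with $z(a)=0$, $z(b)=\infty$, $z(c)=1$. Let $f=z(d)$ be the cross-ratio. If $a$ is a pole, define $r$ by $q=(r/z+O(1))\,dz^2$ near $a$. Both $f$ and $r$ are nowhere vanishing holomorphic functions on $\mathcal Q$.

**Lemma 2.** *On $\mathcal Q_1$,*

$$\log|f|=Y(ac|bd)-Y(ad|bc)+O(L),\tag{2}$$

$$\log|r|=Y(a|bc)+O(L).\tag{3}$$

*Proof.* Put $G=\log|z|$. Koebe's one-quarter theorem gives $|\nabla G|\le4/R$ at the centre of any disc of radius $R$ on which $z$ is injective and omits $0$ and $\infty$.

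Let $\rho(x)$ be the flat distance from $x$ to $\Sigma$. The *neck* of a long cylinder $C$ of circumference $w$ is the set of its points at distance at least $w/2$ from both ends. It has modulus $y_C-1$.

*Off the necks.* We claim that a regular point $x$ outside the necks is the centre of an embedded flat disc of radius $\rho(x)/2$.

The Euclidean disc of radius $\rho(x)$ immerses isometrically around $x$. Suppose two points of the concentric disc of half the radius have the same image. The identification is locally a half-turn or a translation, and by analytic continuation it holds wherever it is defined. A half-turn contradicts local injectivity at the midpoint of the two points. So it is a translation by some $v$ with $|v|<\rho(x)$. The square centred at $x$ with sides $v,iv$ lies in the larger disc, and is swept out by closed geodesics of length at most $|v|$. This puts $x$ in a neck, which proves the claim.

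Thus $|\nabla G|\le8/\rho$ off the necks. Since the area is one, also $\rho=O(1)$ there. Cylinders have height at most $1/\ell$, so the surface has diameter $O(1+1/\ell)$.

*On the necks.* Here $|\nabla G|\le8/w$, so $G$ varies by $O(1)$ on each closed geodesic. By the argument principle, the mean of $G$ on these geodesics is constant unless the neck separates $a$ from $b$. In that case it increases towards $b$ with slope $2\pi/w$.

For each neck separating $a$ from $b$, take the modulus of the part of it lying between $a$ and $x$. Let $H(x)$ be $2\pi$ times the sum of these moduli. Then $H$ is continuous and is locally constant off the necks. Moreover $G-H$ varies by $O(1)$ on each neck.

*Along a path.* The open balls of radius $\ell/2$ about the points of $\Sigma$ are disjoint cones, and they miss the necks. On the circle of radius $\ell/4$ about $s\in\Sigma$, the function $G-H$ varies by $O(1)$. Choose a point $s'$ on this circle.

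Let $s\in\{c,d\}$, and follow a shortest path from $a'$ to $s'$. Whenever it meets a neck, or a closed cone of radius $\ell/4$, skip to its last point in that set. There are $O(1)$ skips, and each changes $G-H$ by $O(1)$.

On the rest of the path, $\rho\ge\ell/4$ and $|\nabla(G-H)|\le8/\rho$. A shortest path spends length at most $4\varepsilon$ in a ball of radius $2\varepsilon$. So each dyadic range $\varepsilon\le\rho\le2\varepsilon$ contributes $O(1)$, and there are $O(L)$ such ranges. Hence

$$G(s')-G(a')=H(s)+O(L)=Y(a|bs)+O(L).\tag{4}$$

*At the ends.* Identify each cone of radius $\ell/2$ conformally with the disc $|\xi|<1$, with apex at $0$. Then $|\xi(s')|$ is $1/4$ at a pole and $2^{-2/3}$ at a zero. The gradient bound in the coordinate $\xi$ gives

$$G(c')=O(1),\qquad G(d')=\log|f|+O(1).$$

Subtracting the two cases of (4) proves (2), because the types separating $a$ from $b,c,d$ cancel.

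If $a$ is a pole, then $|q|=\ell^2|d\xi|^2/(16|\xi|)$ on its cone. So $|dz/d\xi|=\ell^2/(16|r|)$ at $a$. Koebe's growth theorem gives $G(a')=-\log|r|+O(L)$. Now (4) with $s=c$ proves (3). ∎

## 5. Three applications of the mean value property

**Proposition 3.** *For any four distinct singular points,*

$$B(ac|bd)=B(ad|bc).\tag{5}$$

*If $a,b,c,d$ are the four branch points of $E$, then*

$$\lambda=\frac{B(ad|bc)}{B(a|bc)}.\tag{6}$$

*Proof.* For $t>0$ and a function $u$ on $\mathcal Q_1$, put

$$D_tu(q)=\frac1{2\pi}\int_0^{2\pi}u(g_tR_\theta q)\,d\theta-u(q).$$

If $u$ is integrable, then $\int D_tu\,d\nu=0$ by invariance of $\nu$.

Up to a shift of $\theta$, the map $g_tR_\theta$ multiplies the modulus of a cylinder by $p_\theta=(e^{2t}\cos^2\theta+e^{-2t}\sin^2\theta)^{-1}$. This factor has mean $1$. Hence

$$D_tY_S=\sum_{C\text{ of type }S}\psi_t(y_C),\qquad \psi_t(y)=\int_0^{2\pi}\bigl[(yp_\theta-1)_+-(y-1)_+\bigr]\,d\theta .$$

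The function $\psi_t$ is continuous, is nonnegative by convexity, and vanishes outside $[e^{-2t},e^{2t}]$. By Lemma 1,

$$\int D_tY_S\,d\nu=\kappa_t\,W_kW_n,$$

with $\kappa_t<\infty$ independent of $S$. So the operation $u\mapsto\int D_tu\,d\nu$ **replaces each $Y$ by $\kappa_tB$ and, by (F3), kills every error $O(L)$.** We apply it to three functions.

For $|\zeta|<1$, let $q_\zeta$ be the image of $q$ under the real-linear map $v\mapsto v+\zeta\bar v$. Its periods are $e_j+\zeta\bar e_j$, so it depends holomorphically on $\zeta$. As quadratic differentials,

$$g_tR_\theta q=e^{2i\theta}\cosh^2t\cdot q_\zeta,\qquad\zeta=e^{-2i\theta}\tanh t .$$

*The residue.* The function $\log|r(q_\zeta)|$ is harmonic in $\zeta$, so $D_t\log|r|=2\log\cosh t$. By (3),

$$\kappa_t\,B(a|bc)=2\log\cosh t\tag{7}$$

whenever $a$ is a pole. In particular $\kappa_t\ne0$.

*The cross-ratio.* The function $\log|f(q_\zeta)|$ is harmonic, and $f$ is unchanged by scaling $q$. So $D_t\log|f|=0$, and (2) gives (5).

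*The area of the torus.* Now let $a,b,c,d$ be the branch points, and put

$$\phi=\frac{f\,dz^2}{z(z-1)(z-f)},\qquad I=\int_{\mathbb C}|\phi| .$$

The integral $I$ is a positive continuous function of $f\in\mathbb C\setminus\{0,1\}$. As $f\to0,1,\infty$, it is comparable to $|f|\log\frac1{|f|}$, $\log\frac1{|1-f|}$, $\log|f|$ respectively. Thus

$$-\log I=(-\log|f|)_++O\Bigl(\log\bigl(2+\bigl|\log|f|\bigr|+\bigl|\log|1-f|\bigr|\bigr)\Bigr).$$

Both $f$ and $1-f$ are cross-ratios and $Y_S=O(\ell^{-2})$, so the error is $O(L)$ by (2). At most one of $Y(ac|bd)$ and $Y(ad|bc)$ is nonzero, because long cylinders are disjoint. Therefore (2) gives

$$-\log I=Y(ad|bc)+O(L).\tag{8}$$

The form $\sqrt\phi$ is holomorphic on $E$ and has area $2I$. So a nonzero integer class $\alpha$ satisfies

$$\|\alpha\|^2=\frac{\bigl|\int_\alpha\sqrt\phi\,\bigr|^2}{2I}.$$

The period in the numerator is holomorphic and nonzero on the disc $|\zeta|<1$. Hence

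$$D_t(-\log I)(q)=\frac1{\pi}\int_0^{2\pi}\log\frac{\|\alpha\|_{g_tR_\theta q}}{\|\alpha\|_q}\,d\theta .$$

The integrand is at most $t$ in absolute value. By (1), rotation invariance and dominated convergence, the $\nu$-integral of the right side is $2\lambda t+o(t)$. By (8) it also equals $\kappa_tB(ad|bc)$. Dividing by (7) and letting $t\to\infty$ proves (6). ∎

## 6. Proof of (A)

Take $m\ge2$, and apply (5) with $a,c$ zeros and $b,d$ poles. Counting the types with $k$ zeros on the side of $a$ gives

$$\sum_{k+n=m}\binom{m-2}{k-2}\binom{m+2}{k+2}W_kW_n=\sum_{k+n=m}\binom{m-2}{k-1}\binom{m+2}{k+1}W_kW_n .$$

The number $W_m$ occurs only in the term $W_mW_0$ on the left. So these relations determine the whole sequence from $W_0$ and $W_1$. After division by $(m-2)!\,(m+2)!$, they say that

$$F_2F_0=F_1^2,\qquad\text{where}\quad F_j(x)=\sum_{k\ge j}\frac{W_k\,x^k}{(k-j)!\,(k+j)!}.$$

If $W_k=(2k)!$, then $F_j=\sum_k\binom{2k}{k-j}x^k$ counts walks with steps $\pm1$ from $0$ to $2j$. Cutting a walk at its first visit to $2$ gives $F_{j+1}=PF_j$, with a series $P$ independent of $j$. So $F_2F_0=F_1^2$ holds.

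It still holds if $W_k$ is multiplied by $\beta_0\beta_1^k$, and these two constants can match any $W_0,W_1>0$. By uniqueness,

$$W_k=\beta_0\beta_1^k\,(2k)! .$$

The constants cancel in (6), which becomes

$$\lambda=\frac{\sum_{k+n=m}\binom mk^2W_kW_n}{\sum_{k+n=m}\binom mk\binom{m+1}{k+1}W_kW_n}
=\frac{\sum_{k+n=m}\binom{2k}k\binom{2n}n}{(m+1)\sum_{k+n=m}\frac1{k+1}\binom{2k}k\binom{2n}n}.$$

The last two sums are the coefficients of $x^m$ in

$$\frac1{1-4x}\qquad\text{and}\qquad\frac{1-\sqrt{1-4x}}{2x}\cdot\frac1{\sqrt{1-4x}}=\frac{(1-4x)^{-1/2}-1}{2x}.$$

They equal $4^m$ and $\binom{2m+1}m$. Hence $\lambda=4^m\,m!^2/(2m+1)!=\delta_m$. ∎

## 7. Proof of (B)

Give $E$ the flat structure pulled back from $q$, and regard all points above $\Sigma$ as singular. Let $\Phi:E\to\mathbb R/\mathbb Z$ be Lipschitz and not homotopic to a constant. For a path $\sigma$, let $\Phi[\sigma]$ be the increment along $\sigma$ of a real lift of $\Phi$. For a vertical ray $\gamma$ avoiding the singular points, let $\operatorname{osc}(T)$ be the maximum of $|\Phi[\sigma]|$ over subsegments $\sigma$ of $\gamma[0,T]$.

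Call $q$ *good* if it has no vertical saddle connection and $\operatorname{osc}(T)=T^{\lambda+o(1)}$ for all such $\Phi$ and $\gamma$.

**Lemma 4.** *Almost every $q\in\mathcal Q$ is good.*

*Proof.* Goodness is scale invariant, so we work in $\mathcal Q_1$. A *$K$-staircase* is a path of length at most $K$ made of at most $K$ horizontal and vertical segments. There are a set $U$ of positive measure and constants $K\ge1$ and $0<\eta\le1/2$ such that the following hold on $E(q)$ for all $q\in U$.

1. Any two points are joined by a $K$-staircase.
2. Every loop $\sigma$ has $\|\sigma\|\le K\operatorname{length}(\sigma)$.
3. Two closed $K$-staircases, at distance more than $2\eta$ from the singular points, form a basis of $H_1(E,\mathbb Z)$.
4. Every vertical segment of length $K$ is $\eta$-dense.

Indeed, 1–3 hold uniformly on a small compact neighbourhood of any surface. By (F4), after increasing $K$, property 4 holds on a subset of positive measure.

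Let $q$ have no vertical saddle connection, satisfy (1), and visit $U$ with positive limiting frequency. Almost every $q$ does so. As $s\to\infty$, there are then visit times $t\le s$ with $t/s\to1$.

Let $\alpha\ne0$ be the integer class with $\Phi[\sigma]=\alpha\cdot\sigma$ for all loops $\sigma$. We identify $E(q)$ with $E(g_tq)$ by the affine map. Passing from $g_tq$ back to $q$ multiplies vertical lengths by $e^t$ and shortens horizontal ones.

*Lower bound.* Choose a visit time $t\le\log(T/3K)$ with $t\sim\log T$. On $g_tq$, the segment $\gamma[0,T]$ has length at least $3K$. Let $\sigma_1,\sigma_2$ be the staircases in 3.

The middle third of $\gamma[0,T]$ passes within $\eta$ of the midpoint of each vertical step of $\sigma_i$. So each such step can be slid horizontally, by at most $\eta$, onto a subsegment of $\gamma[0,T]$. The resulting loop is homotopic to $\sigma_i$, and its horizontal steps have total length at most $2K$. Thus

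$$|\Phi[\sigma_i]|\le K\operatorname{osc}(T)+O(1).$$

Since $\alpha=\pm(\Phi[\sigma_2]\sigma_1-\Phi[\sigma_1]\sigma_2)$, property 2 gives $\|\alpha\|_{g_tq}=O(\operatorname{osc}(T)+1)$. By (1), and because $\lambda>0$, we get $\operatorname{osc}(T)\ge T^{\lambda+o(1)}$.

*Upper bound.* Let $M(T)=O(T)$ be the supremum of $|\Phi[\sigma]|$ over all vertical segments of length at most $T$ on $E(q)$. Fix $0<\varepsilon<1$, and choose a visit time $t\le(1-\varepsilon)\log T$ with $t\sim(1-\varepsilon)\log T$.

On $g_tq$, close such a segment by a $K$-staircase. The resulting loop $\sigma$ has length at most $T^{\varepsilon+o(1)}$ there, so

$$|\Phi[\sigma]|\le\|\alpha\|_{g_tq}\|\sigma\|_{g_tq}\le T^{\lambda+\varepsilon+o(1)}.$$

Subtracting the contribution of the staircase gives

$$M(T)\le T^{\lambda+\varepsilon+o(1)}+K\,M(KT^{1-\varepsilon}).$$

So $\tau=\limsup\log M(T)/\log T\le1$ satisfies $\tau\le\max\{\lambda+\varepsilon,(1-\varepsilon)\tau\}$. As $\varepsilon$ is arbitrary, $\tau\le\lambda$. ∎

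The surfaces that come from billiards form a null set in $\mathcal Q$. The next observation reaches them.

**Lemma 5.** *Locally, goodness depends only on $(\operatorname{Re}e_1,\dots,\operatorname{Re}e_{2m+2})$, and it holds for almost every value of this vector.*

*Proof.* Triangulate a surface by saddle connections. The triangulation persists in a small box in period coordinates, and its edge vectors are real linear combinations of the $e_j$.

If two surfaces in the box have the same real parts, the map between them that is affine on each triangle preserves the horizontal coordinate. It lifts to a bi-Lipschitz homeomorphism of the tori taking vertical leaves to vertical leaves. So it preserves goodness. The second assertion now follows from Lemma 4 and Fubini's theorem. ∎

**Almost every table gives a good surface.** Let $\Pi$ be the part of the table in $[0,h_1]\times[0,h_2]$. This polygon has $m$ angles $3\pi/2$ and $m+4$ angles $\pi/2$. The lengths $s_1,\dots,s_{2m+2}$ of all but two adjacent sides are linear local coordinates on $\mathcal B(m)$.

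Double $\Pi$ along its boundary, and rotate so that the direction $\theta$ becomes vertical. This gives a surface $q(\Pi,\theta)\in\mathcal Q$. Using the sides of $\Pi$ as the chain in (F1), we have

$$\operatorname{Re}e_j=\pm s_j\sin\theta\quad\text{or}\quad\pm s_j\cos\theta,$$

according as the side is horizontal or vertical. For $\theta\notin\frac\pi2\mathbb Z$ this is an invertible linear function of $(s_j)$. So $(\Pi,\theta)\mapsto(\operatorname{Re}e_j)$ is a submersion there. By Lemma 5, for almost every $(\Pi,\theta)$ the surface $q(\Pi,\theta)$ is good under each of its finitely many labellings.

**Goodness gives the diffusion rate.** Let $(x_1,x_2)$ be the coordinates in the plane. The part of the table in the strip $0\le x_2\le h_2$, taken modulo $x_1\mapsto x_1+2h_1$, is an annulus. Its double is a torus.

Consider the involution of this torus that reflects $x_1$ and exchanges the two sheets. Its quotient is the double of $\Pi$. Its four fixed points lie above poles, namely the endpoints of the sides of $\Pi$ on $x_1=0$ and $x_1=h_1$. So this torus is $E$ for a suitable labelling. The map $\Phi=x_1/(2h_1)\bmod1$ on it is Lipschitz and not homotopic to a constant.

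The lines $x_2\in h_2\mathbb Z$ are symmetry axes of the table. Folding along them turns a trajectory in direction $\theta$ into a billiard trajectory in the strip, without changing $x_1$. This lifts to a vertical ray on $E$. There is no vertical saddle connection, so after discarding an initial segment the ray avoids all points above $\Sigma$.

By goodness, the range of $x_1$ during the time $[0,T]$ has length $T^{\lambda+o(1)}$. Exchanging the axes gives the same for $x_2$. Hence $\operatorname{diam}\gamma[0,T]=T^{\lambda+o(1)}$, and $\lambda=\delta_m$ by (A). ∎
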